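\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bas}{\nabla^{\mathrm{bas}}}
\newcommand{\Rbas}{R^{\mathrm{bas}}_\nabla}
\newcommand{\En}{{}^E\nabla}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
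\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\refname}{List of References}

\title{Curved Yang-Mills-Higgs gauge theories\\ without an underlying Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curved Yang-Mills-Higgs gauge theory (\textbf{CYMH GT}) has a Lie algebroid $E$ with a connection $\nabla$ where an ordinary gauge theory has a Lie algebra. We study whether this produces gauge symmetries which are new already locally, for metrics of arbitrary signature. We prove:
\begin{itemize}
\item There is a polynomial CYMH GT whose Lie algebroid is not an action Lie algebroid over any non-empty open set. In particular, no field redefinition makes $\nabla$ flat anywhere. This answers a question in Fischer's thesis.
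\item There is a real-analytic CYMH GT on $\R^{16}$ whose Lie algebroid is not integrable over any neighbourhood of the origin. Near that point it does not embed into the action Lie algebroid of any finite-dimensional Lie algebra.
\item The second phenomenon always comes from a central extension. For every CYMH GT, and for every real-analytic Cartan connection, the quotient of $E$ by a canonical central ideal is integrable, and it becomes locally an action Lie algebroid once St\"uckelberg fields are added.
\end{itemize}
We also determine which real-analytic Lie algebroids with generically centreless isotropy locally admit a Cartan connection after adding St\"uckelberg fields. The examples use indefinite metrics; the structure theorem includes the positive definite case.
\end{abstract}

\tableofcontents

\section{Introduction}

Curved Yang-Mills-Higgs gauge theories are due to Kotov and Strobl \cite{KS}. In the formulation of Fischer's thesis \cite{Thesis}, such a theory is built from

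\begin{itemize}
\item a manifold $N$, the target of the Higgs field, with a metric $g$;
\item a Lie algebroid $E\to N$, the gauge symmetry, with anchor $\rho$ and a fibre metric $\kappa$;
\item a connection $\nabla$ on $E$;
\item a form $\zeta\in\Omega^2(N;E)$ which corrects the field strength.
\end{itemize}

Gauge invariance imposes four compatibility conditions, recalled in Def.~\ref{def:CYMH}. The first says that $\nabla$ has vanishing basic curvature, that is, $\nabla$ is a \textbf{Cartan connection} \cite{Blaom}. If $\nabla$ is moreover flat, then the theory is called \textbf{pre-classical}, and $E$ is locally the action Lie algebroid $N\times\g$ of a Lie algebra $\g$.

Curvature alone does not make a theory new, because there are field redefinitions which preserve the Lagrangian and change the curvature. The main problem of \cite{Thesis} is to decide when the curvature can be removed in this way. It is shown there that this is locally possible for Lie algebra bundles, for tangent bundles, and for direct products of such theories, and that it can fail globally over $S^4$ and $S^7$. Later works integrate the theory and study its strict version \cite{Integrating,FJKS,Extension}. As far as we know, every obstruction to flatness found so far is global.

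There is a sharper form of the local question. Kotov and Strobl anticipate theories whose structure functions cannot be made constant \cite[Conclusion and Outlook]{KS}, and \cite[\S4.8]{Thesis} asks, leaving it open as difficult, whether a Cartan connection can exist on a Lie algebroid which is locally never an action Lie algebroid. This question does not involve the metrics. We answer it affirmatively, and the example satisfies all four compatibility conditions.

\begin{theorem*}[Nowhere an action Lie algebroid; see Thm.~\ref{thm:nowhere}]
There is a polynomial CYMH GT, with a Minkowski space as target, such that $E$ is not isomorphic to an action Lie algebroid over any non-empty open subset of $N$.
\end{theorem*}

One may object that a Lie algebra could reappear when $E$ is replaced by $E\times\T\R^m$. This adds $m$ St\"uckelberg scalars together with the gauge bosons which absorb them, and it changes neither the isotropy Lie algebras nor the space of leaves. If $E\times\T\R^m$ is an action Lie algebroid near $(p,0)$ for some $m$, then we call $E$ \textbf{stably an action Lie algebroid} at $p$. Every Lie algebroid has this property on an open dense set (Prop.~\ref{prop:generic}), so the objection can only be met at special points. There it can be met.

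\begin{theorem*}[A non-integrable germ; see Thm.~\ref{thm:germ}]
There is a real-analytic CYMH GT on $N=\R^{16}$ such that $E$ is not integrable over any neighbourhood of $0$. In particular, $E$ is not stably an action Lie algebroid at $0$.
\end{theorem*}

Thus the integration by Lie groupoids proposed in \cite[Chapter 6]{Thesis} is not always possible, however much one shrinks the target. This Lie algebroid is a central extension of an action Lie algebroid. Our third result says that a central extension is the only way to escape from Lie algebras.

\begin{theorem*}[Structure of the gauge symmetry; see Thm.~\ref{thm:structure}]
Let $N$ be connected, and let $E\to N$ carry either a smooth CYMH GT or a real-analytic Cartan connection. Then there is a canonical parallel central ideal $Z\subset E$ such that $E/Z$ is integrable and is stably an action Lie algebroid at every point.
\end{theorem*}

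In particular, $E$ itself is integrable as soon as one of its isotropy Lie algebras has trivial centre. This provides the Lie groupoid which works such as \cite{FJKS,AMS} take as given.

A word on signatures is needed. In \cite{Thesis} the metric $g$ is Riemannian, whereas both metrics are indefinite in the two examples above. For the first one an indefinite $\kappa$ cannot be avoided (Remark \ref{rem:signature}). We also give a theory with Riemannian $g$ and indefinite $\kappa$ which is nowhere pre-classical after any field redefinition (Thm.~\ref{thm:euclid}). We do not address the flattening problem for two positive definite metrics.

Section \ref{sec:basics} collects the definitions and the known theorems that we use. In Section \ref{sec:twist} we deform classical gauge theories by solutions of descent equations; all our theories arise in this way. The deformation can contain arbitrary functions of the Higgs field, and the isotropy Lie algebras then vary too much to fit into one Lie algebra of the right dimension. In Section \ref{sec:germ} the deformation comes from the Wess-Zumino form of $\mathrm{SU}(2,1)$. A single orbit of a solvable group wraps around the $3$-cycle of this group and closes up arbitrarily near the identity, which turns a global obstruction into a local one. Section \ref{sec:general} treats general Lie algebroids by letting $E$ act on jet bundles. Besides the structure theorem it contains a criterion for the stable existence of Cartan connections (Thm.~\ref{thm:criterion}), and a bundle of Lie algebras which violates it. Section \ref{sec:future} lists two remaining questions.

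\subsection{Notation and conventions}

\begin{itemize}
\item Everything is smooth unless called (real-)analytic. Lie algebras have finite dimension, and vector bundles have finite rank.
\item A \textbf{metric} is symmetric and non-degenerate, of any signature.
\item The isotropy Lie algebra of $E$ at $p$ is $\Ker(\rho_p)$. A Lie algebroid is \textbf{integrable} if it is the Lie algebroid of a Lie groupoid, whose space of arrows need not be Hausdorff.
\item An action is a homomorphism $\gamma:\g\to\mathfrak X(N)$. We write $\Lie_a$ and $\iota_a$ for $\Lie_{\gamma(a)}$ and $\iota_{\gamma(a)}$, and we view $a\in\g$ as a constant section of $N\times\g$.
\item The \textbf{double} of a Lie algebra $\h$ is $\h\ltimes\h^*$, with the $\mathrm{ad}$-invariant metric $\kappa(a+\xi,b+\eta)=\xi(b)+\eta(a)$. Actions of $\h$ are extended by $\gamma(\h^*)=0$. The annihilator of $[\h,\h]$ in $\h^*$ is central in the double.
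\item The spacetime is arbitrary and the Higgs potential may be taken to be zero; neither will appear.
\end{itemize}

\section{Curved Yang-Mills-Higgs gauge theory}\label{sec:basics}

\begin{definition}[Basic connection and basic curvature, {\cite[\S2.3]{AC}}]
Let $\nabla$ be a connection on a Lie algebroid $E\to N$. For $\mu,\nu\in\Gamma(E)$ and $X\in\mathfrak X(N)$ put
\begin{gather*}
\bas_\mu\nu=[\mu,\nu]_E+\nabla_{\rho(\nu)}\mu,\qquad
\bas_\mu X=[\rho(\mu),X]+\rho(\nabla_X\mu),\\
\Rbas(\mu,\nu)X=\nabla_X[\mu,\nu]_E-[\nabla_X\mu,\nu]_E-[\mu,\nabla_X\nu]_E-\nabla_{\bas_\nu X}\mu+\nabla_{\bas_\mu X}\nu .
\end{gather*}
We call $\nabla$ a \textbf{Cartan connection} if $\Rbas=0$.
\end{definition}

For a Cartan connection both $E$-connections $\bas$ are flat, and the tensor $t(\mu,\nu)=\bas_\mu\nu-\nabla_{\rho(\mu)}\nu$, the torsion of $\bas$, satisfies
\begin{equation}\label{eq:torsion}
(\nabla_Xt)(\mu,\nu)=R_\nabla(\rho(\mu),X)\nu-R_\nabla(\rho(\nu),X)\mu ;
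\end{equation}
see \cite[\S3.7]{Thesis}.

\begin{definition}[CYMH GT, {\cite{KS}, \cite[\S4.7]{Thesis}}]\label{def:CYMH}
A \textbf{CYMH GT} on $E\to N$ is a tuple $(\nabla,\zeta,\kappa,g)$ with
\[
\Rbas=0,\qquad R_\nabla(\cdot,\cdot)\mu=-\bas_\mu\zeta,\qquad\bas\kappa=0,\qquad\bas g=0
\]
for all $\mu\in\Gamma(E)$. It is \textbf{pre-classical} if $\nabla$ is flat, and \textbf{classical} if also $\zeta=0$.
\end{definition}

A \textbf{field redefinition} is given by a $\lambda\in\Omega^1(N;E)$ for which $\Lambda=1_E-\lambda\circ\rho$ is invertible. By \cite[\S\S4.5--4.7]{Thesis} it transforms a CYMH GT into another one on the same Lie algebroid, whose connection $\widetilde\nabla^\lambda$ satisfies
\begin{equation}\label{eq:redef}
\bigl(\widetilde\nabla^\lambda\bigr)^{\mathrm{bas}}_\mu=\Lambda\circ\bas_\mu\circ\Lambda^{-1}\quad\text{on }E .
\end{equation}
We need nothing else about it.

\begin{theorem}[Flat Cartan connections, {\cite[Theorem A]{Blaom}}]\label{thm:flat}
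Let $\nabla$ be a flat Cartan connection. Over a simply connected open set its parallel sections form a Lie algebra, and $E$ is the action Lie algebroid of this Lie algebra.
\end{theorem}

\begin{theorem}[Integrability, \cite{Dazord,MM,AM,CF}]\label{thm:int}\leavevmode
\begin{enumerate}
\item Action Lie algebroids are integrable \cite{Dazord}.
\item A Lie subalgebroid of an integrable Lie algebroid, possibly over a submanifold, is integrable \cite{MM}.
\item Let $\Omega$ be a closed $2$-form on a simply connected manifold $Q$, and let $\T Q\oplus_\Omega\R$ be the transitive Lie algebroid with bracket
\[
[(X,f),(Y,h)]=\bigl([X,Y],\ \Lie_Xh-\Lie_Yf+\Omega(X,Y)\bigr).
\]
It is integrable if and only if the group of periods of $\Omega$ is discrete \cite{AM,CF}.
\item If $N$ is covered by open unions of leaves over each of which $E$ is integrable, then $E$ is integrable \cite{CF}.
\end{enumerate}
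\end{theorem}

\begin{remark}
The last item is a consequence of the main theorem of \cite{CF}: integrability is equivalent to the locally uniform discreteness of the monodromy groups, and the monodromy group at a point depends only on the restriction of $E$ to the leaf through that point.
\end{remark}

\section{Twisted gauge theories}\label{sec:twist}

\subsection{General situation}

\begin{situation}[Twisting data]\label{sit:twist}
Let $\g$ be a Lie algebra with an $\mathrm{ad}$-invariant metric $\kappa$, acting on $(N,g)$ by Killing vector fields. Let $\z\subset\g$ be a central subspace with $\gamma(\z)=0$. \textbf{Twisting data} consist of $\zeta\in\Omega^2(N;\z)$ and linear maps
\[
\theta:\g\to\Omega^1(N;\z),\qquad\omega:\textstyle\bigwedge^2\g\to C^\infty(N;\z),
\]
which vanish whenever an argument lies in $\z$, such that for all $a,b,c\in\g$
\begin{align}
\dd\theta_a&=-\Lie_a\zeta,\label{eq:D1}\\
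\dd\bigl(\omega(a,b)\bigr)&=\Lie_a\theta_b-\Lie_b\theta_a-\theta_{[a,b]},\label{eq:D2}\\
0&=\sum_{\text{cyclic}}\bigl(\Lie_a\omega(b,c)+\omega(a,[b,c])\bigr),\label{eq:D3}\\
0&=\kappa(\psi_ab,c)+\kappa(b,\psi_ac),\qquad\text{where }\psi_ab=\omega(a,b)+\iota_b\theta_a.\label{eq:D4}
\end{align}
\end{situation}

\begin{remark}
Eq.~\eqref{eq:D1}--\eqref{eq:D3} are the descent equations, familiar from the theory of anomalies \cite{MSZ}, of the invariant closed $3$-form $\dd\zeta$.
\end{remark}

\begin{proposition}[Twisting data define a CYMH GT]\label{prop:twist}
In Situation \ref{sit:twist}, the formulas
\[
\rho(a)=\gamma(a),\qquad[a,b]_E=[a,b]+\omega(a,b),\qquad\nabla a=\theta_a
\]
for constant sections define a Lie algebroid structure and a connection on $E=N\times\g$. The tuple $(\nabla,\zeta,\kappa,g)$ is a CYMH GT, and
\begin{equation}\label{eq:twistbas}
\bas_ab=[a,b]+\psi_ab,\qquad\bas_aX=\Lie_aX .
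\end{equation}
\end{proposition}

\begin{proof}
Extend the bracket and $\nabla$ by the Leibniz rules. For $f\in C^\infty(N;\z)$ we get
\[
\rho(f)=0,\qquad[a,f]_E=\Lie_af,\qquad\nabla f=\dd f .
\]
The anchor preserves brackets, so the Jacobiator is a tensor. On constant sections it is the right-hand side of \eqref{eq:D3}. Hence $E$ is a Lie algebroid. Eq.~\eqref{eq:twistbas} and $\bas_af=\Lie_af$ follow from the definition of $\bas$.

The compatibility conditions are tensorial, so we check them on constant sections. First,
\begin{align*}
\Rbas(a,b)X&=\theta_{[a,b]}(X)+\Lie_X\omega(a,b)+\Lie_b\bigl(\theta_a(X)\bigr)-\Lie_a\bigl(\theta_b(X)\bigr)-\theta_a(\Lie_bX)+\theta_b(\Lie_aX)\\
&=\bigl(\theta_{[a,b]}+\dd(\omega(a,b))+\Lie_b\theta_a-\Lie_a\theta_b\bigr)(X),
\end{align*}
which is zero by \eqref{eq:D2}. Next, $R_\nabla(\cdot,\cdot)a=\dd\theta_a=-\Lie_a\zeta=-\bas_a\zeta$ by \eqref{eq:D1}. Finally $\bas_ag=\Lie_ag=0$, and $\bas_a\kappa=0$ by the $\mathrm{ad}$-invariance of $\kappa$ and \eqref{eq:D4}.
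\end{proof}

\subsection{A Euclidean target}

In our first example only the connection is twisted.

\begin{theorem}[Nowhere pre-classical]\label{thm:euclid}
There is a polynomial CYMH GT on a transitive Lie algebroid of rank $16$ over the Euclidean space $\R^4$ such that no field redefinition over a non-empty open set makes $\nabla$ flat.
\end{theorem}

\begin{proof}
$\bullet$ Let $\h$ be the direct sum of the strictly upper triangular $4\times4$ matrices and an abelian Lie algebra with basis $x_3,x_4$. We complete this to a basis of $\h$ by the elementary matrices $x_1=E_{12}$, $x_2=E_{23}$, $y=E_{13}$ and $E_{14},E_{24},E_{34}$; the last three span an abelian ideal $\mathfrak u$. Let $\g$ be the double of $\h$, and denote the components of $a\in\g$ along $x_i$ and $y$ by $a^i$ and $a^y$. Then
\[
[a,b]^i=0,\qquad[a,b]^y=a^1b^2-a^2b^1 .
\]
On $\R^4$, with coordinates $q^i$, let $\gamma(a)=\sum_ia^i\partial_i$. Let $\z$ be spanned by the dual basis vectors $x_3^*,x_4^*$, and put
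\[
\beta=\dd q^3\otimes x_4^*-\dd q^4\otimes x_3^*,\qquad
\omega=0,\qquad\theta_a=(a^y+q^1a^2)\,\beta,\qquad\zeta=-q^2\,\dd q^1\wedge\beta .
\]
Then $\dd\theta_a=a^2\,\dd q^1\wedge\beta=-\Lie_a\zeta$ and $\Lie_a\theta_b-\Lie_b\theta_a=(a^1b^2-a^2b^1)\beta=\theta_{[a,b]}$. Moreover $\kappa(\psi_ab,c)=(a^y+q^1a^2)(b^3c^4-b^4c^3)$ is antisymmetric in $b,c$. So Prop.~\ref{prop:twist} gives a CYMH GT.

$\bullet$ Suppose that $\widetilde\nabla^\lambda$ is flat near $p$. By Thm.~\ref{thm:flat} its parallel sections induce a Lie bracket on $E_p=\g$, for which the adjoint of $k\in\Ker(\rho_p)$ is $(\widetilde\nabla^\lambda)^{\mathrm{bas}}_k$. Pull this bracket back by $\Lambda_p$, which is the identity on $\Ker(\rho_p)$. By \eqref{eq:redef} and \eqref{eq:twistbas} we obtain a Lie bracket $\{\cdot,\cdot\}$ on $\g$ with
\begin{equation}\label{eq:forced}
\{k,b\}=[k,b]+k^y\,(b^3x_4^*-b^4x_3^*)\qquad\text{for all }k\in\Ker(\rho_p),\ b\in\g .
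\end{equation}
Since $x_3,x_4$ are central in $\g$, they are $\kappa$-orthogonal to $[\g,\g]$. Therefore
\begin{equation}\label{eq:pairing}
\kappa(\{k,b\},x_4)=k^yb^3,\qquad\kappa(\{k,b\},x_3)=-k^yb^4 .
\end{equation}

Put $b_{ij}=\{x_i,x_j\}$. By \eqref{eq:forced}, $\{y,x_i\}$ lies in $\z$, which is central for $\{\cdot,\cdot\}$. The Jacobi identity gives $\{y,b_{ij}\}=0$, and so $b_{ij}^3=b_{ij}^4=0$ by \eqref{eq:pairing}.

Again by \eqref{eq:forced}, the two brackets agree if one argument lies in the ideal $\mathfrak u\oplus\h^*$. The two Jacobi identities then show that $b_{ij}-[x_i,x_j]$ commutes with $\mathfrak u$. An element of $\h$ acts on $\mathfrak u$ by its upper left $3\times3$ block. Hence the components of $b_{ij}-[x_i,x_j]$ along $x_1$, $x_2$ and $y$ vanish.

Thus $b_{ij}\in\Ker(\rho_p)$ and $b_{12}^y=1$. Now \eqref{eq:pairing} gives
\[
\kappa\bigl(\{b_{12},x_3\}+\{b_{23},x_1\}+\{b_{31},x_2\},\,x_4\bigr)=1,
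\]
contradicting the Jacobi identity.
\end{proof}

\subsection{Structure functions which are nowhere constant}

We now twist the bracket as well.

\begin{theorem}[Nowhere an action Lie algebroid]\label{thm:nowhere}
For every $n\geq76$ there is a polynomial CYMH GT on a Lie algebroid $E$ of rank $4n+2$ over the Minkowski space of dimension $n+2$, such that $E$ is not isomorphic to an action Lie algebroid over any non-empty open set. The same holds for $E\times\T\R^m$ as long as
\[
4n+2+m<\tfrac1{18}(n-1)(n-2).
\]
\end{theorem}

\begin{remark}\label{rem:signature}
$\bullet$ By Thm.~\ref{thm:flat}, $E$ has no flat Cartan connection over any non-empty open set. So the theory stays curved under every transformation which preserves $E$, not only under field redefinitions. We have not tried to minimize $n$.

$\bullet$ No such example has a positive definite $\kappa$. In that case the isotropy Lie algebras are compact, so they fall into finitely many isomorphism classes. Over some open set of regular points they then form a trivial Lie algebra bundle, and there $E$ is locally an action Lie algebroid by the splitting theorem \cite[\S3.10]{Thesis}.
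\end{remark}

Let $N=\R\times\R\times\R^n$, with coordinates $(s,u,y)$ and $g=2\,\dd s\,\dd u+\sum_i(\dd y^i)^2$. Let $\mathfrak a$ be the $2n$-dimensional space of affine maps $f:\R\to\R^n$; the derivative $f'$ of such a map is a vector in $\R^n$. Let $\h=\mathfrak a\oplus\R$ be the Heisenberg algebra whose bracket is given by the constant Wronskian,
\[
[(f,\tau),(h,\sigma)]=(0,\ f'\cdot h-h'\cdot f).
\]
It acts on $N$ by the Killing vector fields
\[
\gamma(f,\tau)=\sum_if^i(s)\,\partial_{y^i}+(\tau-f'\cdot y)\,\partial_u .
\]
Let $\g$ be the double of $\h$, and let $\z=\mathfrak a^*$ be the annihilator of $[\h,\h]$. We write $f_a\in\mathfrak a$ for the component of $a\in\g$. Then $f_{[a,b]}=0$, and $\kappa(z,a)=z(f_a)$ for $z\in\z$.

\begin{proposition}[Twisting by an arbitrary curve of $3$-forms]\label{prop:curve}
Let $\phi:\R\to\bigwedge^3(\R^n)^*$ be smooth. Define $C(s):\bigwedge^2\R^n\to\mathfrak a^*$ by
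\[
C(s)(v,w)(k)=3\,\phi(s)(v,w,k')-\phi'(s)\bigl(v,w,k(s)\bigr),\qquad k\in\mathfrak a .
\]
With $e_i$ the standard basis of $\R^n$, the following are twisting data:
\[
\omega(a,b)=2\,C(f_a',f_b'),\qquad
\theta_a=-\sum_jC'(f_a',e_j)\,\dd y^j,\qquad
\zeta=\frac12\sum_{i,j}C''(e_i,e_j)\,\dd y^i\wedge\dd y^j .
\]
The isotropy Lie algebra of the resulting $E$ at $(s,u,y)$ contains the Lie algebra $\mathfrak n(s)$ with basis $k_i,z^i,w^i$ $(1\le i\le n)$, in which $z^i,w^i$ are central and
\begin{equation}\label{eq:ns}
[k_i,k_j]=\sum_l\bigl(6\,\phi_{ijl}(s)\,z^l-2\,\phi'_{ijl}(s)\,w^l\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We have $\Lie_as=0$ and $\Lie_a\dd y^j=(f_a')^j\,\dd s$. Hence
\[
\Lie_a\zeta=\sum_jC''(f_a',e_j)\,\dd s\wedge\dd y^j=-\dd\theta_a,\qquad
\Lie_a\theta_b=C'(f_a',f_b')\,\dd s .
\]
This gives \eqref{eq:D1} and \eqref{eq:D2}. In \eqref{eq:D3} every term is zero. For \eqref{eq:D4} note that
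\[
C'(s)(v,w)(k)=2\,\phi'(s)(v,w,k')-\phi''(s)\bigl(v,w,k(s)\bigr).
\]
Write $f,h,k$ for $f_a,f_b,f_c$. Then $\psi_ab=2C(f',h')-C'(f',h(s))$ and, with everything evaluated at $s$,
\[
\kappa(\psi_ab,c)=6\,\phi(f',h',k')-2\,\phi'(f',h',k)-2\,\phi'(f',h,k')+\phi''(f',h,k).
\]
This is antisymmetric in $h,k$.

At a point $(s_0,u_0,y_0)$ put $f_i(s)=(s-s_0)e_i$ and $k_i=(f_i,y_0^i)\in\h$. The $k_i$ commute in $\h$, and their vector fields vanish at the point. So their bracket in the isotropy Lie algebra is $2C(s_0)(e_i,e_j)$. The $f_l$ and the constant maps $e_l$ form a basis of $\mathfrak a$. Taking $z^l,w^l$ to be the dual basis of $\z$ gives \eqref{eq:ns}.
\end{proof}

We choose $\phi$ as follows. Put $q=\binom n3$, and number the components $\phi_{ijl}$ with $i<j<l$ as $\phi_1,\dots,\phi_q$. Fix an integer $D$ with
\begin{equation}\label{eq:D}
\binom{D+q}{q}>\binom{(2n+1)D+q-1}{q-1}.
\end{equation}
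This is possible because the two sides are polynomials in $D$ of degrees $q$ and $q-1$. Set
\[
\phi_j(s)=s^{(D+1)^{j-1}} .
\]
By uniqueness of expansions in base $D+1$, distinct monomials of degree at most $D$ in the $\phi_j$ are distinct powers of $s$. So $F(\phi_1(s),\dots,\phi_q(s))$ has finitely many zeros for each non-zero polynomial $F$ of degree at most $D$.

\begin{lemma}[A small Lie algebra contains few of the $\mathfrak n(s)$]\label{lem:few}
Let $\g'$ be a Lie algebra of dimension $r$ with $3nr<q$. Then $\mathfrak n(s)$ embeds into $\g'$ for only finitely many $s$.
\end{lemma}

\begin{proof}
Fix a basis of $\g'$. An embedding of $\mathfrak n(s)$ is described by the coordinates $v\in\R^{3nr}$ of the images of $k_i,z^i,w^i$. The images of the $z^i,w^i$ are linearly independent, so some $2n\times2n$ minor $\Delta$ of their coordinate matrix is non-zero at $v$. There are finitely many minors; we fix one and consider the embeddings with $\Delta(v)\neq0$. Solving \eqref{eq:ns} by Cramer's rule gives
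\[
\phi_j(s)=p_j(v)/\Delta(v),\qquad1\le j\le q,
\]
where the $p_j$ are polynomials of degree at most $2n+1$ depending only on $\g'$ and on the chosen minor. The linear map
\[
F\mapsto\Delta^D\,F(p_1/\Delta,\dots,p_q/\Delta)
\]
sends polynomials of degree at most $D$ in $q$ variables to polynomials of degree at most $(2n+1)D$ in $3nr\le q-1$ variables. By \eqref{eq:D} its kernel contains some $F\neq0$. Every $s$ under consideration is a zero of $F(\phi_1(s),\dots,\phi_q(s))$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:nowhere}]
Prop.~\ref{prop:twist} and \ref{prop:curve} give a polynomial CYMH GT of rank $\dim\g=4n+2$. The isotropy Lie algebras of $E\times\T\R^m$ are those of $E$. Suppose that $E\times\T\R^m$ is the action Lie algebroid of $\g'$ over a non-empty open set. Then $r=\dim\g'=4n+2+m$, and all isotropy Lie algebras over that set are subalgebras of $\g'$. So $\mathfrak n(s)$ embeds into $\g'$ for all $s$ in an interval. By Lemma \ref{lem:few},
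\[
4n+2+m\geq\frac q{3n}=\tfrac1{18}(n-1)(n-2).
\]
For $m=0$ this reads $n^2-75n-34\le0$, which is false for $n\geq76$.
\end{proof}

\section{A gauge symmetry which is not locally integrable}\label{sec:germ}

\begin{definition}[Stable action Lie algebroids]
A Lie algebroid $E\to N$ is \textbf{stably an action Lie algebroid at $p\in N$} if, for some $m$, the direct product $E\times\T\R^m$ is isomorphic to an action Lie algebroid over a neighbourhood of $(p,0)$.
\end{definition}

\begin{theorem}[A non-integrable germ]\label{thm:germ}
There is an analytic CYMH GT on a Lie algebroid $E$ of rank $33$ over $\R^{16}$ such that $E|_U$ is not integrable for any open neighbourhood $U$ of $0$. Consequently no such $E|_U$ is a Lie subalgebroid of an action Lie algebroid, and $E$ is not stably an action Lie algebroid at $0$.
\end{theorem}

\begin{remark}
The obstruction is the one of Almeida and Molino, Thm.~\ref{thm:int}(3). The difficulty is to realize it in every neighbourhood of one point while keeping analyticity and the compatibility conditions.
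\end{remark}

\subsection{Equivariant 3-forms}

The hypotheses of the next lemma are the conditions for gauging a Wess-Zumino term \cite{HS}.

\begin{lemma}[Descent for equivariant $3$-forms]\label{lem:equiv}
Let $\h$ act on $N$, let $H=\dd\zeta$ with $\zeta\in\Omega^2(N)$, and let $\alpha:\h\to\Omega^1(N)$ be linear with
\begin{equation}\label{eq:equiv}
\iota_aH=\dd\alpha_a,\qquad\Lie_a\alpha_b=\alpha_{[a,b]},\qquad\iota_a\alpha_b+\iota_b\alpha_a=0 .
\end{equation}
Then
\[
\theta_a=-\iota_a\zeta-\alpha_a,\qquad\omega(a,b)=-\iota_b\theta_a=\zeta\bigl(\gamma(a),\gamma(b)\bigr)+\iota_b\alpha_a
\]
solve \eqref{eq:D1}--\eqref{eq:D3}, and $\psi=0$.
\end{lemma}

\begin{proof}
The last condition in \eqref{eq:equiv} makes $\omega$ antisymmetric, and $\psi=0$ by definition. We have $\dd\theta_a=-\dd\iota_a\zeta-\iota_a\dd\zeta=-\Lie_a\zeta$. Therefore
\[
\Lie_a\theta_b=-\iota_{[a,b]}\zeta-\iota_b\Lie_a\zeta-\alpha_{[a,b]}=\theta_{[a,b]}+\iota_b\dd\theta_a .
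\]
Subtracting $\Lie_b\theta_a=\iota_b\dd\theta_a-\dd(\omega(a,b))$ gives \eqref{eq:D2}. The displayed identity also gives
\[
\Lie_a\omega(b,c)=\omega([a,b],c)+\omega(b,[a,c])-\dd\theta_a\bigl(\gamma(b),\gamma(c)\bigr).
\]
Inserting $\dd\theta_a(\gamma(b),\gamma(c))=\Lie_b\omega(c,a)+\Lie_c\omega(a,b)+\omega(a,[b,c])$ yields \eqref{eq:D3}.
\end{proof}

Realize $G=\mathrm{SU}(2,1)$ as the group of matrices of determinant $1$ which preserve the Hermitian form $v_1\bar v_3+v_2\bar v_2+v_3\bar v_1$ on $\C^3$. The form $\tr(ab)$ is real and non-degenerate on $\mathfrak{su}(2,1)$, and it defines a bi-invariant metric on $G$. Let $P\subset G$ be the subgroup of upper triangular matrices, and let
\[
L=\{(p_1,p_2)\in P\times P\mid\diag(p_1)\diag(p_2)=1\},
\]
with Lie algebra $\mathfrak l$. The diagonal matrices in $G$ are $\diag(c,\bar c/c,1/\bar c)$ with $c\in\C^*$, and the unipotent subgroup $P_0\subset P$ is diffeomorphic to $\R^3$. So $L$ is diffeomorphic to $\C^*\times\R^6$, and $\pi_2(L)=0$.

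The group $L$ acts isometrically on $G$ by $(p_1,p_2)\cdot x=p_1xp_2^{-1}$. The induced action of $a=(a_1,a_2)\in\mathfrak l$ is $\gamma(a)_x=xa_2-a_1x$. With $\vartheta_1=\dd x\,x^{-1}$ and $\vartheta_2=x^{-1}\dd x$ define the real forms
\[
H=\tfrac13\tr(\vartheta_2^3),\qquad\alpha_a=-\tr(a_1\vartheta_1+a_2\vartheta_2).
\]
The form $H$ is closed, and \eqref{eq:equiv} holds. Indeed, $\dd\vartheta_1=\vartheta_1^2$ and $\dd\vartheta_2=-\vartheta_2^2$ give
\[
\iota_aH=\tr(a_2\vartheta_2^2)-\tr(a_1\vartheta_1^2)=\dd\alpha_a .
\]
The second condition follows from $\Lie_a\vartheta_i=-[a_i,\vartheta_i]$. Finally,
\[
\iota_a\alpha_b+\iota_b\alpha_a=2\tr(a_1b_1)-2\tr(a_2b_2)=0,
\]
because the trace of a product of upper triangular matrices depends only on their diagonals.

Let $N_0\subset G$ be the image of a small ball under the exponential map. On $N_0$ the homotopy formula provides an analytic $\zeta$ with $\dd\zeta=H$, and Lemma \ref{lem:equiv} provides $\theta$ and $\omega$.

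\subsection{Small spheres with a non-zero period}

Let $Q$ be a manifold. We call $\sigma:Q\to G$ together with $A\in\Omega^1(Q;\mathfrak l)$ a \textbf{flat pair} if
\[
\mathrm D\sigma=\gamma(A),\qquad\dd A(X,Y)+[A(X),A(Y)]=0 .
\]
Equivalently, $(\sigma,A)$ is a morphism from $\T Q$ to the action Lie algebroid $G\times\mathfrak l$. If $\sigma$ has values in $N_0$, then
\[
\Omega(X,Y)=\omega\bigl(A(X),A(Y)\bigr)\circ\sigma
\]
is a closed $2$-form on $Q$, since \eqref{eq:D3} says that $\omega$ is a Lie algebroid cocycle.

\begin{lemma}[Periods near the identity]\label{lem:period}
For every neighbourhood $U\subset N_0$ of $1\in G$ there is a flat pair $(\sigma,A)$ on $S^2$ such that $\sigma$ is an embedding into $U$ and $\int_{S^2}\Omega\neq0$.
\end{lemma}

\begin{proof}
$\bullet$ \emph{The sphere.} The lower triangular unipotent elements of $G$ are
\[
\begin{pmatrix}1&0&0\\z&1&0\\w&-\bar z&1\end{pmatrix},\qquad\mathrm{Re}\,w=-\tfrac12|z|^2 .
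\]
Let $B$ be the set of those with $|w|\le\epsilon$, that is, $\frac14|z|^4+(\mathrm{Im}\,w)^2\le\epsilon^2$. This is a closed $3$-ball with smooth boundary $\Sigma\cong S^2$, and $B\subset U$ for small $\epsilon>0$.

For $w\in\C^*$ let $m(w)$ be the unique antidiagonal element of $G$ whose $(3,1)$-entry is $w$. By the Bruhat decomposition, every $x\in G$ with $x_{31}\neq0$ is uniquely of the form $u_1\,m(x_{31})\,u_2$, where $u_1,u_2\in P_0$ depend smoothly on $x$. On $\Sigma$ we have $\mathrm{Re}\,w\le0$, so $w=-\epsilon e^{2i\varphi}$ for a smooth function $\varphi:\Sigma\to[-\frac\pi4,\frac\pi4]$. With $t_\varphi=\diag(e^{i\varphi},e^{-2i\varphi},e^{i\varphi})$ and $x_0=m(-\epsilon)$ we get $m(w)=t_\varphi x_0t_\varphi$. Therefore
\[
x=\ell(x)\cdot x_0\quad\text{for all }x\in\Sigma,\qquad\text{where }\ \ell=\bigl(u_1t_\varphi,\,(t_\varphi u_2)^{-1}\bigr):\Sigma\to L .
\]
As $\pi_2(L)=0$, we can extend $\ell$ to a smooth map $B\to L$. Then
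\[
\sigma=\ell\cdot x_0,\qquad A=-\dd\ell\,\ell^{-1}
\]
is a flat pair on $B$, and $\sigma|_\Sigma$ is the inclusion of $\Sigma$. Its restriction to $\Sigma$ is the pair we want. In the interior of $B$ the map $\sigma$ is allowed to leave $N_0$.

$\bullet$ \emph{The period.} Define $\varpi\in\Omega^2(B)$ by $\varpi(X,Y)=\alpha_{A(X)}(\mathrm D\sigma(Y))$. For any local primitive $\zeta'$ of $H$ on $G$, the form $\sigma^*\zeta'+\varpi$ is the pullback of the cocycle given by Lemma \ref{lem:equiv}, so it is closed. Hence $\dd\varpi=-\sigma^*H$ on all of $B$. With $j:B\to N_0$ the inclusion, Stokes' theorem gives
\[
\int_\Sigma\Omega=\int_\Sigma(j^*\zeta+\varpi)=\int_Bj^*H-\int_B\sigma^*H=\bigl\langle[H],F_*[S^3]\bigr\rangle ,
\]
where $F:S^3=B\cup_\Sigma B\to G$ equals $j$ on the first copy of $B$ and $\sigma$ on the second.

The null lines in $\C^3$ form a $3$-sphere. Let $\pi:G\to S^3$ send $x$ to the line spanned by its first column. Every point in the orbit $L\cdot x_0$ has a non-zero $(3,1)$-entry, so $\pi\circ\sigma$ misses the point $\pi(1)$. On the other hand, $\pi\circ j$ embeds $B$ as a neighbourhood of $\pi(1)$. Thus $\pi\circ F$ has degree $\pm1$, and $F_*[S^3]\neq0$ in $H_3(G;\R)$.

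This homology group is one-dimensional, since $G$ retracts onto $\mathrm U(2)$. Moreover $[H]\neq0$, since $H$ restricts to a volume form on the subgroup $\mathrm{SU}(2)$. So the period is non-zero.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:germ}]
Let $N=N_0\times N_0$ with the product metric. We identify $N$ analytically with $\R^{16}$, so that $(1,1)$ is the origin. Let $\h=\mathfrak l\oplus\mathfrak l$ act on $N$ factor by factor, and let $\g$ be the orthogonal direct sum of the double of $\h$ and a central line $\z=\R z$ which acts trivially. Its dimension is $33$. With subscripts denoting the two factors, put
\[
(\zeta,\theta,\omega)=\bigl((\zeta,\theta,\omega)_1+\sqrt2\,(\zeta,\theta,\omega)_2\bigr)\otimes z,
\]
extended by zero on the ideal $\h^*\oplus\z$. By Lemma \ref{lem:equiv} these are twisting data, and Prop.~\ref{prop:twist} gives an analytic CYMH GT on $E=N\times\g$.

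Let $U$ be a neighbourhood of the origin. Using the same pair from Lemma \ref{lem:period} in both factors, with period $\Pi\neq0$, we get an embedding $\sigma$ of $Q=S^2\times S^2$ into $U$ and an $A\in\Omega^1(Q;\h)$ satisfying the equations of a flat pair. The cocycle $\omega$ pulls back to $\Omega=\Omega_1+\sqrt2\,\Omega_2$, whose group of periods $\Pi\,(\mathbb Z+\sqrt2\,\mathbb Z)$ is not discrete. Consider the bundle map over $\sigma$
\[
\T Q\oplus_\Omega\R\to E|_U,\qquad(X,f)\mapsto A(X)+fz .
\]
It is injective because $\gamma(A)=\mathrm D\sigma$. It is a morphism of Lie algebroids, since its pullback commutes with the Lie algebroid differentials. For functions and for the $\h$-coordinates on $E$ this is the flatness of $(\sigma,A)$; for the $\h^*$-coordinates both sides are zero; and for the $z$-coordinate both sides are $-\Omega$. By Thm.~\ref{thm:int}(2) and (3), $E|_U$ is not integrable.

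The remaining claims follow from Thm.~\ref{thm:int}(1) and (2), because $E$ is a Lie subalgebroid of $E\times\T\R^m$ over $N\times\{0\}$.
\end{proof}

\section{General Lie algebroids}\label{sec:general}

\subsection{Faithful representations}

A \textbf{representation} of $E$ is a vector bundle $V$ of positive rank with a flat $E$-connection $\En$. Equivalently, $\En$ is a Lie algebroid morphism from $E$ to the Lie algebroid $\mathcal D(V)$ of derivations of $V$.

\begin{definition}[Kernel and coefficients; compare {\cite[\S5.3.3]{Thesis}}]
The \textbf{kernel} of $V$ at $p$ is $Z_p(V)=\{\nu\in E_p\mid\En_\nu=0\}$, and $V$ is \textbf{faithful at $p$} if $Z_p(V)=0$. We denote by $\I(V)$ the sheaf of modules of sections of $E^*$ generated by the \textbf{coefficients}
\[
\mu\mapsto\xi(\En_\mu v),\qquad v\in\Gamma(V),\ \xi\in\Gamma(V^*).
\]
\end{definition}

In a local frame $\En_\mu=\Lie_{\rho(\mu)}+\Theta(\mu)$ with a matrix $\Theta(\mu)$. So $\I(V)$ is locally generated by finitely many sections, namely the components of $\rho$ and the entries of $\Theta$. Its annihilator in $E_p$ is $Z_p(V)$, and faithfulness is an open condition.

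\begin{proposition}[Faithful representations and Lie algebras]\label{prop:faithful}
A Lie algebroid $E$ is stably an action Lie algebroid at $p$ if and only if it has, near $p$, a representation $V$ which is faithful at $p$. In that case one can take $m=d^2$ and the Lie algebra $\R^r\oplus\mathfrak{gl}_d$, where $r=\rk E$ and $d=\rk V$. If $E$ has a representation which is faithful everywhere, then $E$ is integrable.
\end{proposition}

\begin{remark}
This is a version of the usual passage to the frame bundle, as in Molino's theory of Riemannian foliations \cite{Molino}.
\end{remark}

\begin{proof}[Proof of Prop.~\ref{prop:faithful}]
Let $V$ be faithful at $p$, and trivialize it near $p$. Flatness is the Maurer-Cartan equation
\begin{equation}\label{eq:MC}
\Theta([\mu,\nu]_E)=\Lie_{\rho(\mu)}\Theta(\nu)-\Lie_{\rho(\nu)}\Theta(\mu)+[\Theta(\mu),\Theta(\nu)] .
\end{equation}
Consider $\widehat E=E\times\T\mathrm{GL}_d$ with anchor $\widehat\rho$, and let $h$ be the projection of its base to $\mathrm{GL}_d$. The gauge transform $\widehat\Theta=h^{-1}\Theta h+h^{-1}\dd h$ satisfies \eqref{eq:MC} on $\widehat E$. It maps each fibre onto $\mathfrak{gl}_d$, so its kernel has rank $r$. By faithfulness, $\widehat\rho$ is injective on this kernel at $(p,1)$. Hence there is a function $\tau$ with values in $\R^r$ such that
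\[
(\dd\tau\circ\widehat\rho,\ \widehat\Theta):\widehat E\to\R^r\oplus\mathfrak{gl}_d
\]
is a fibrewise isomorphism near $(p,1)$. This map satisfies \eqref{eq:MC} as well, with $\R^r$ abelian. So the sections on which it is constant form a Lie algebra isomorphic to $\R^r\oplus\mathfrak{gl}_d$ and trivialize $\widehat E$. Thus $\widehat E$ is an action Lie algebroid near $(p,1)$.

Conversely, let $E\times\T\R^m$ be the action Lie algebroid of $\g$ near $(p,0)$. By Ado's theorem $\g$ has a faithful matrix representation $\pi$. Then $\En_a=\Lie_a+\pi(a)$ is a faithful representation of $E\times\T\R^m$, and we restrict it to $N\times\{0\}$.

An everywhere faithful representation embeds $E$ into $\mathcal D(V)$, the Lie algebroid of the groupoid of linear isomorphisms between fibres of $V$. So the last claim follows from Thm.~\ref{thm:int}(2).
\end{proof}

It follows that Thm.~\ref{thm:germ} cannot be improved to hold at all points of an open set.

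\begin{proposition}[Generic points]\label{prop:generic}
Every Lie algebroid is stably an action Lie algebroid at all points of an open dense set.
\end{proposition}

\begin{proof}
Openness is clear. The regular points of the anchor are dense, and near them $E$ is the direct product of a tangent bundle and a bundle of Lie algebras $K\to S$ \cite[\S3.10]{Thesis}. Locally $K$ is a smooth map from $S$ to the variety of Lie brackets on some $\R^k$. For each $d$, the brackets with a faithful representation on $\R^d$ form a semialgebraic set. By semialgebraic choice and stratification \cite{BCR}, this set is a finite union of locally closed submanifolds, over each of which a faithful representation can be chosen smoothly. By Ado's theorem these countably many submanifolds cover the variety. By Baire's theorem every non-empty open subset of $S$ contains one which is mapped into a single submanifold. There $K$, and hence $E$, has a faithful representation, and Prop.~\ref{prop:faithful} applies.
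\end{proof}

\subsection{Representations on jet bundles}

From now on $\nabla$ is a Cartan connection on $E$. We embed $\T^*N\otimes V$ into the jet bundle $J^1V$ by $\dd f\otimes v=j^1(fv)-f\,j^1v$.

\begin{lemma}[Prolongation differentiates the coefficients]\label{lem:jets}
For every representation $V$ there is a representation on $J^1V$ such that $\I(J^1V)$ is generated by the sections $\beta$ and $\nabla_X\beta$ with $\beta\in\I(V)$ and $X\in\mathfrak X(N)$.
\end{lemma}

\begin{proof}
The bundle $J^1E$ is a Lie algebroid with $[j^1\mu,j^1\nu]=j^1[\mu,\nu]_E$. The flow of the derivation $\En_\mu$ acts on jets, and this gives a representation of $J^1E$ on $J^1V$ in which $j^1\mu$ sends $j^1v$ to $j^1(\En_\mu v)$. The condition $\Rbas=0$ says that $\mu\mapsto j^1\mu-\nabla\mu$ is a Lie algebroid morphism $E\to J^1E$; see \cite{Blaom} or \cite[\S3.2]{AC}. The composition is a representation of $E$ with
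\[
\En_\mu(j^1v)=j^1(\En_\mu v)-\bigl[X\mapsto\En_{\nabla_X\mu}v\bigr].
\]
The sections $j^1v$ span $J^1V$. The dual bundle is spanned by the functionals $j^1w\mapsto\xi(w)$ and $j^1w\mapsto\Lie_X(\xi(w))$. With $\beta(\mu)=\xi(\En_\mu v)$, the corresponding coefficients are $\beta(\mu)$ and
\[
\Lie_X\bigl(\beta(\mu)\bigr)-\beta(\nabla_X\mu)=(\nabla_X\beta)(\mu).
\]
Multiplying $j^1v$ by a function only adds components of $\rho$, which already lie in $\I(V)$.
\end{proof}

\begin{definition}[The central ideal of a Cartan connection]\label{def:Z}
Let $V_0=E\oplus\T N$ with the basic connection, and let $V_{k+1}=J^1V_k$. Put $\I_k=\I(V_k)$ and
\[
Z_p=\bigcap_{k\geq0}Z_p(V_k).
\]
\end{definition}

The subspaces $Z_p(V_k)$ decrease, so for each $p$ there is a $k$ with $Z_p=Z_p(V_k)$. If $\nu(t)$ is parallel along an integral curve of a vector field $X$, and $\beta$ is a section of $E^*$, then
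\begin{equation}\label{eq:taylor}
\frac{\dd^j}{\dd t^j}\,\beta\bigl(\nu(t)\bigr)=\bigl(\nabla_X^{\,j}\beta\bigr)\bigl(\nu(t)\bigr).
\end{equation}
By Lemma \ref{lem:jets}, the function $\beta(\nu(t))$ therefore vanishes to infinite order at $t=0$ whenever $\nu(0)\in Z_p$ and $\beta$ lies in some $\I_k$.

For a CYMH GT no prolongation is needed.

\begin{lemma}[Killing transport]\label{lem:killing}
If $\nabla$ belongs to a CYMH GT, then $\nabla_X\I_0\subset\I_0$ for all $X$. Hence $\I_k=\I_0$ for all $k$.
\end{lemma}

\begin{remark}
The argument is Kostant's for Killing vector fields \cite{Kostant}. It will show that $\nabla$ preserves the kernel of $\bas$. In \cite[\S5.3.3]{Thesis} this is obtained, without using $g$, under the assumption that $\nabla$ preserves $\Ker(\rho)$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:killing}]
Denote the Levi-Civita connection of $g$ by $\nabla$, too. Call a tensor with a distinguished argument $\mu\in E$ \emph{negligible} if all of its components, as linear functions of $\mu$, lie in $\I_0$. Then $\rho(\mu)$ is negligible, and so is $\bas_\mu T$ for every tensor $T$. In particular $R_\nabla(\cdot,\cdot)\mu=-\bas_\mu\zeta$ is negligible. Since
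\[
\bas_\mu\nu=\nabla_{\rho(\mu)}\nu+t(\mu,\nu),\qquad
\bas_\mu X=\nabla_{\rho(\mu)}X-(\nabla_X\rho)(\mu),
\]
$\I_0$ is generated by the components of $\rho(\mu)$, $t(\mu,\cdot)$ and $(\nabla\rho)(\mu)$. It suffices to show that the covariant derivatives of these three tensors are negligible. For the first this is clear, and for the second it follows from \eqref{eq:torsion}.

For the third, $\bas g=0$ says that $g((\nabla_Y\rho)(\mu),W)$ is antisymmetric in $Y,W$. So the same holds for $T(X,Y,W)=g((\nabla^2_{X,Y}\rho)(\mu),W)$. By the Ricci identity, with $R_g$ the curvature of $g$,
\[
S(X,Y,W):=T(X,Y,W)-T(Y,X,W)=g\bigl(R_g(X,Y)\rho(\mu)-\rho(R_\nabla(X,Y)\mu),\,W\bigr)
\]
is negligible. Hence so is $2\,T(X,Y,W)=S(X,Y,W)-S(Y,W,X)+S(W,X,Y)$.
\end{proof}

\subsection{Results}

\begin{theorem}[Structure of the gauge symmetry]\label{thm:structure}
Let $\nabla$ be a Cartan connection on a Lie algebroid $E$ over a connected manifold $N$. Assume that
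\begin{enumerate}
\item[(a)] $\nabla$ belongs to a CYMH GT, or
\item[(b)] $E$ and $\nabla$ are analytic.
\end{enumerate}
Then the spaces $Z_p$ form a $\nabla$-parallel subbundle $Z$. It is an ideal of $E$ and lies in the centre of each isotropy Lie algebra. The Lie algebroid $E/Z$ is integrable, and it is stably an action Lie algebroid at every point.

In case (a), $Z$ is the kernel of the basic connection, $\nabla$ is flat on $Z$, and one can take $m=(\rk E+\dim N)^2$.
\end{theorem}

\begin{proof}
$\bullet$ Work in a convex chart over which $E$ is trivial, and let $\nu(t)$ be parallel along a straight line, with $\nu(0)\in Z_p$. We claim that $\nu(t)$ stays in $Z$. In case (a), let $\beta_i$ be finitely many generators of $\I_0$. By \eqref{eq:taylor} and Lemma \ref{lem:killing}, the functions $\beta_i(\nu(t))$ solve a homogeneous linear system of ordinary differential equations with initial value zero, so they vanish. In case (b), take the chart and the trivialization to be analytic. Each $\I_k$ is then generated by analytic sections $\beta$. The function $\beta(\nu(t))$ is analytic and vanishes to infinite order at $0$, so it vanishes.

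Applying the claim in both directions, we see that parallel transport along each straight line identifies the spaces $Z_p$. Transport along the lines through one point shows that $Z$ is a smooth subbundle, and transport along all lines shows that it is parallel.

$\bullet$ For $\nu\in\Gamma(Z)$ we have $\rho(\nu)=0$ and $\bas_\nu=0$. Hence
\[
[\mu,\nu]_E=\nabla_{\rho(\mu)}\nu\in\Gamma(Z)\qquad\text{for all }\mu\in\Gamma(E).
\]
So $Z$ is an ideal, central in each isotropy Lie algebra, and every $V_k$ descends to a representation of the Lie algebroid $E/Z$.

Let $N_k$ be the open set on which this representation is faithful. The $N_k$ cover $N$. Each of them is a union of leaves: the morphism $E/Z\to\mathcal D(V_k)$ intertwines the flows of inner derivations, so its rank is constant along the leaves. By Prop.~\ref{prop:faithful}, $E/Z$ is stably an action Lie algebroid at every point, and it is integrable over each $N_k$. By Thm.~\ref{thm:int}(4) it is integrable.

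In case (a) we have $Z_p=Z_p(V_0)$ by Lemma \ref{lem:killing}, which gives the value of $m$. Also $R_\nabla(\cdot,\cdot)\nu=-\bas_\nu\zeta=0$ for $\nu\in Z$.
\end{proof}

In the absence of a centre we can say exactly which Lie algebroids occur. Here the connection only needs to be smooth.

\begin{theorem}[Stable existence of Cartan connections]\label{thm:criterion}
Let $E\to N$ be an analytic Lie algebroid whose isotropy Lie algebras have trivial centre on a dense subset of $N$. For $p\in N$ the following are equivalent:
\begin{enumerate}
\item For some $m$, $E\times\T\R^m$ has a smooth Cartan connection near $(p,0)$.
\item Near $p$, $E$ has a smooth representation which is faithful at $p$.
\item $E$ is stably an action Lie algebroid at $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis holds, for example, if the anchor is injective on a dense set. By Thm.~\ref{thm:germ} it cannot be dropped.
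\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm:criterion}]
Statement 2 implies 3 by Prop.~\ref{prop:faithful}, and 3 implies 1 by taking the canonical flat connection. Assume 1. The Lie algebroid $E\times\T\R^m$ satisfies the same hypotheses as $E$, and a faithful representation of it restricts to one of $E$. So we may assume $m=0$. It suffices to prove $Z_p=0$, for then some $V_k$ is faithful at $p$.

Work in a convex analytic chart centred at $p$, with an analytic trivialization of $E$. Choose a minor of $\rho$ of maximal size which is not identically zero. Cramer's rule gives analytic sections $\eta_1,\dots,\eta_l$ with $\rho(\eta_j)=0$ which span $\Ker(\rho)$ wherever this minor is non-zero. Then
\[
B(\mu)=\bigl(\rho(\mu),[\mu,\eta_1]_E,\dots,[\mu,\eta_l]_E\bigr)
\]
is an analytic bundle map. Its components lie in $\I_0$, because $[\mu,\eta_j]_E=\bas_\mu\eta_j$. Where the minor is non-zero, the kernel of $B$ is the centre of the isotropy Lie algebra. So $B$ is injective at some point, and one of its minors $\Delta$ of size $\rk E$ has a non-zero Taylor series at $p$.

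Extend $\nu_p\in Z_p$ to a smooth section $\nu$ by parallel transport along the lines through $p$. By \eqref{eq:taylor}, $B(\nu)$ vanishes to infinite order at $p$ along each of these lines, so its Taylor series at $p$ is zero. By Cramer's rule the Taylor series of $\Delta\,\nu$ is zero as well. Formal power series form an integral domain, hence $\nu_p=0$.
\end{proof}

A bundle of Lie algebras over a connected base has a Cartan connection only if its fibres are isomorphic \cite[\S5.1]{Thesis}. By Prop.~\ref{prop:generic}, St\"uckelberg fields remove this restriction at generic points. They do not remove it everywhere.

\begin{example}[A family of Lie algebras which cannot be gauged]\label{ex:contraction}
Let $\mathfrak s=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, let $h_j$ be $\diag(i,-i)$ in the $j$-th summand, and put $x=h_1+\sqrt2\,h_2$. Choose a complement of $\R x$ which contains $h_2$. Let $T_s$ be the identity on $\R x$ and multiplication by $s$ on the complement. The contracted brackets
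\[
[a,b]_s=T_s^{-1}[T_sa,T_sb]
\]
are polynomial in $s$. They define a bundle of Lie algebras $K=\R\times\mathfrak s\to\R$ whose fibres are semisimple for $s\neq0$.

A representation of $K$ of rank $d$ near $0$ is a smooth family of representations $\pi_s$ of these brackets. For $s\neq0$, $\pi_s\circ T_s^{-1}$ is a representation of $\mathfrak s$. In it $h_1,h_2$ are simultaneously diagonalizable over $\C$, with eigenvalues $in_1,in_2$ for integers $|n_j|<d$. Since $\sqrt2$ is irrational, there is a complex polynomial $F$, depending only on $d$, with $F(in_1+i\sqrt2\,n_2)=in_2$ for all such pairs. Therefore
\[
\pi_s(h_2)=s\,F\bigl(\pi_s(x)\bigr)\qquad\text{for }s\neq0,
\]
and so $\pi_0(h_2)=0$. No representation is faithful at $0$. By Thm.~\ref{thm:criterion}, $K\times\T\R^m$ has no Cartan connection near the origin for any $m$, and in particular it carries no CYMH GT there. For an earlier failure of classical Lie theory in families, see \cite{Coppersmith}.
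\end{example}

\section{Future works}\label{sec:future}

Thm.~\ref{thm:structure} reduces the search for a Lie algebra behind a CYMH GT to the central extension $Z\to E\to E/Z$. Thm.~\ref{thm:germ} shows that periods of this extension over small spheres are an obstruction. We do not know whether they are the only one.

The results of Section \ref{sec:general} concern the Lie algebroid and not the connection. It would be interesting to know whether every CYMH GT, near a generic point, becomes pre-classical after adding finitely many massive gauge bosons and applying a field redefinition. By Thm.~\ref{thm:nowhere}, their number would have to grow at least quadratically with the rank of $E$.

\end{document}
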